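\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\spn}{sp}

\begin{document}
\title[$L^p$-improving orbital measures]{The sharp $L^p$--$L^q$ bounds for convolution with orbital measures in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
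We find all exponents $p\le q$, endpoints included, for which convolution with an orbital measure maps $L^p$ to $L^q$. This is done for every conjugacy class in a compact simple Lie group, every adjoint orbit in its Lie algebra, and every double coset in a symmetric space that is of Cartan type $IV$ or has a simply laced restricted root system. The admissible pairs $(1/p,1/q)$ form a polygon. Its sides come from the ways of dividing the annihilating roots between two strongly orthogonal sets of roots.

For regular elements the polygon is a triangle, as Ricci and Travaglini showed for compact groups. For singular elements it can have more sides. In the remaining symmetric spaces we give a necessary condition and a sufficient condition of the same form, and these agree for all regular elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $G/K$ be an irreducible Riemannian symmetric space. The orbital measure $\nu_z=m_K*\delta_z*m_K$ is carried by the double coset $KzK$ and is singular. Nevertheless, convolution with it is a smoothing operation, and there are two classical ways to quantify this.

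The first is to ask when a product $\nu_{z_1}*\cdots*\nu_{z_L}$ has a density. Following work of Ragozin \cite{Ra} and of Graczyk and Sawyer \cite{GS}, Gupta and Hare \cite{GH} answered this question for the classical spaces of Cartan type $III$ in terms of the annihilating roots of the $z_j$. The exceptional spaces were studied in \cite{HH1}, and square integrability of the density in \cite{HH2} and \cite{GH2}.

The second is to ask how much a single convolution improves the integrability of an arbitrary function. That is, one wants to know the \emph{type set} of $z$, which consists of the points $(1/p,1/q)$, $p\le q$, for which $L^p*\nu_z\subseteq L^q$. This is the question we study. For Euclidean spheres the type set is a closed triangle \cite{Li}. Ricci and Stein \cite{RS} showed that there is always some improvement for analytic submanifolds that generate the group. Ricci and Travaglini \cite{RT} found the sharp estimates for the regular conjugacy classes of a compact simple Lie group and for the regular adjoint orbits. For singular classes, Hare \cite{Ha} deduced $L^p$--$L^2$ estimates from bounds on characters. To our knowledge, the type set of a general singular class has not been determined, even in $SU(n)$.

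We determine it for every element of every compact simple Lie group and of its Lie algebra. We also do so for every double coset in a symmetric space of type $IV$, or with restricted root system of type $A$, $D$, $E$ or $G_2$, whether the space is compact, non-compact or flat. As in \cite{GH}, the answer depends only on the annihilating roots, and in $SU(n)$ it can be read off from the dimensions of the eigenspaces. For the other symmetric spaces we place the type set between two explicit polygons. These coincide for regular elements, but we do not determine the type set for all singular elements of those spaces.

Convolution with $\nu_z$ is a Radon transform, usually of large dimension and large codimension. Such transforms are well understood for curves (\cite{Ch}, \cite{TW}), but much less so in intermediate dimensions. The closest earlier work is due to Gressman. In \cite{Gr1} he characterized boundedness on one line in the $(1/p,1/q)$ plane by a testing condition. In \cite{Gr2} he characterized, up to endpoints, the transforms whose type set is the largest triangle that the dimensions allow. Many singular orbits are not of this kind: trapezoids occur in $SU(5)$ and pentagons in $SU(12)$. Finding the additional sides, and proving the estimates on them, is the main content of this paper.

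Our proof starts, as do \cite{Gr1}, \cite{Zh} and \cite{ZK}, from Guth's visibility theorem \cite{Gu}. This reduces the problem to an integral inequality for ellipsoids. We then show that if the inequality fails, it fails for ellipsoids that are invariant under the stabilizer of $z$. For this we differentiate every invariant subbundle along the orbit, not only the tangent bundle, and we use Harder--Narasimhan filtrations in the manner of \cite{Gra} and \cite{To}. The invariant case is a question about roots.

\subsection{Organization of the paper}

Section two fixes notation. In section three we define the splittings of the annihilating roots, state the characterization, and work out its consequences for regular elements and for $SU(n)$. The estimates are proved in section four, which is the longest. The examples showing that they are sharp are in section five. The appendix contains a lemma on automorphisms and a chart of the spaces for which the answer is complete.

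\section{Set Up and Preliminary results}

\subsection{Cartan decomposition}

Let $\g=\kk\oplus\p$ be a Cartan decomposition of a non-compact, simple, real Lie algebra, with Cartan involution $\theta$ and the usual inner product. We allow $\g$ to be a complex simple Lie algebra viewed as a real one, and then say that $\g$ is \emph{complex}. Fix a maximal abelian subspace $\aaa\subseteq\p$ and identify it with its dual. Let $\Phi\subseteq\aaa$ be the restricted root system, with multiplicities $m_\alpha$. We have orthogonal decompositions
\[
\kk=\m\oplus\bigoplus_{\alpha\in\Phi^+}\kk_\alpha,\qquad
\p=\aaa\oplus\bigoplus_{\alpha\in\Phi^+}\p_\alpha ,
\]
where $\kk_\alpha=\kk_{-\alpha}$ and $\p_\alpha=\p_{-\alpha}$ have dimension $m_\alpha$. We put $\kk_0=\m$ and $\p_0=\aaa$. The following facts are standard \cite{He}.
\begin{itemize}
\item[(R1)] For $H\in\aaa$, the map $Y\mapsto[Y,H]$ from $\kk_\alpha$ to $\p_\alpha$ is $\alpha(H)$ times a fixed isomorphism.
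\item[(R2)] $[\kk_\alpha,\p_\beta]\subseteq\p_{\alpha+\beta}+\p_{\alpha-\beta}$, and similarly for the other brackets.
\item[(R3)] The projection of $[\kk_\alpha,\p_\alpha]$ to $\aaa$ is $\R\alpha$.
\end{itemize}
For a set of roots $\Psi=-\Psi$ we write
\[
\dim\Psi=\sum_{\alpha\in\Psi\cap\Phi^+}m_\alpha,\qquad
\corank\Psi=\dim\aaa-\dim\spn\Psi ,
\]
where $\spn$ denotes the real span.

\subsection{Orbital measures and averaging operators}

Multiplying the bracket on $\p\times\p$ by $1$, $-1$ or $0$ gives three Lie algebra structures on $\kk\oplus\p$. Let $G$ be a corresponding connected group: non-compact with finite centre, compact, or $K\ltimes\p$ respectively. Here $K$ is the compact, connected subgroup with Lie algebra $\kk$. We treat the three spaces $M=G/K$ together, and write $o$ for the base point and $N=\dim M$.

For $z=\exp Z$ with $Z\in\aaa$, define
\[
R_zf(go)=\int_Kf(gkzo)\,dk .
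\]
Convolution on the right by $\nu_z$ is $f\mapsto R_{z^{-1}}(f*m_K)$, and $R_{z^{-1}}$ is the adjoint of $R_z$. Our conditions will be the same for $z$ and $z^{-1}$, so it is enough to study $R_z:L^p(M)\to L^q(M)$.

In the flat case we are convolving with the uniform measure on an $\Ad(K)$-orbit in $\p$. When $\g$ is complex, the compact space $M$ is a compact simple Lie group and we are convolving with the uniform measure on a conjugacy class. The flat space is then the Lie algebra of that group.

In each case $M$ can be realized as a semi-algebraic submanifold of a Euclidean space on which $G$ acts through a semi-algebraic group of affine maps. In the non-compact case use the matrices $\Ad(g)\Ad(g)^*$, and in the compact case use an orbit in a finite dimensional representation.

\subsection{Annihilating roots and tangent spaces}

The set of \emph{annihilating roots} is $\Phi_z=\{\alpha\in\Phi:\alpha(Z)=0\}$ in the non-compact and flat cases, and $\Phi_z=\{\alpha\in\Phi:\alpha(Z)\in\pi\mathbb Z\}$ in the compact case. For a conjugacy class it is the root system of the centralizer. We call $z$ \emph{regular} if $\Phi_z$ is empty. We always assume $\Phi_z\ne\Phi$, as otherwise $R_z$ is a translation. Put
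\[
\kk_z=\m\oplus\bigoplus_{\alpha\in\Phi^+\cap\Phi_z}\kk_\alpha,\qquad
T_z=\bigoplus_{\alpha\in\Phi^+\setminus\Phi_z}\p_\alpha,\qquad d=\dim T_z .
\]
The map $\Ad(z)$ fixes $\m\oplus\aaa$ and preserves each $\kk_\alpha\oplus\p_\alpha$. It preserves $\kk_\alpha$ if $\alpha\in\Phi_z$. Otherwise $\Ad(z)\kk_\alpha$ projects isomorphically onto $\p_\alpha$.

The value of $R_zf$ at $y=go$ is the average of $f$ over the $d$-dimensional manifold $S(y)=gKzo$. If $x=ho$ and $y=hkz^{-1}o$, then $x\in S(y)$ and
\begin{equation}\label{tangent}
T_xS(y)=h_*\Ad(k)T_z .
\end{equation}

Let $\Gamma_0$ be the compact group of automorphisms of $\g$ that commute with $\theta$ and fix $\aaa$ pointwise. Let $\Gamma_z$ be the group generated by $\Gamma_0$ and $\exp\ad\kk_z$. A subspace of $\kk$ or $\p$ will be called \emph{invariant} if it is preserved by $\Gamma_z$. By (R2), both $\kk_z$ and $T_z$ are invariant.

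\section{Statement of the Characterization Theorem}

\subsection{Splittings}

\begin{definition}
A \textbf{splitting} for $z$ is a pair $\Psi=(\Psi',\Psi'')$ of symmetric, possibly empty, subsets of $\Phi$ such that $\Psi'\perp\Psi''$ and $\Phi_z\subseteq\Psi'\cup\Psi''$. It is \textbf{strong} if $\alpha+\beta\notin\Phi$ whenever $\alpha\in\Psi'$ and $\beta\in\Psi''$.
\end{definition}

\begin{notation}
To a splitting we attach the integers
\begin{gather*}
b(\Psi)=\dim\big(\Phi\setminus(\Psi'\cup\Psi'')\big),\qquad e(\Psi)=\dim(\Psi''\setminus\Phi_z),\\
c(\Psi)=\corank\Psi'+\dim(\Psi''\cap\Phi_z).
\end{gather*}
For $1\le p\le q\le\infty$, with $p'$ the conjugate exponent of $p$, we put
\[
\gamma=\frac1p-\frac1q,\qquad \sigma=\frac12\Big(\frac1{p'}+\frac1q\Big),\qquad \tau=\min\Big(\frac1{p'},\frac1q\Big).
\]
\end{notation}

Note that $\tau\le\sigma$, and that all three numbers are unchanged when $(p,q)$ is replaced by $(q',p')$.

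\begin{definition}
The pair $(p,q)$ is \textbf{admissible} for the splitting $\Psi$ if
\begin{equation}\label{adm}
c(\Psi)\,\gamma\le b(\Psi)\,\sigma+e(\Psi)\,\tau .
\end{equation}
\end{definition}

For example, $(\emptyset,\Phi)$ is always a strong splitting. For it, \eqref{adm} reads
\begin{equation}\label{triangle}
(N-d)\,\gamma\le d\,\tau .
\end{equation}
This describes the triangle with vertices $(0,0)$, $(1,1)$ and $\big(\frac{N}{2N-d},\frac{N-d}{2N-d}\big)$.

\subsection{Main Result}

\begin{theorem}\label{main}
Suppose that $\g$ is complex, or that $\Phi$ is of type $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, $G_2$ or $BC_1$. Let $M$ be the compact, non-compact or flat space, let $z\in\exp\aaa$, and let $1\le p\le q\le\infty$. Then convolution with $\nu_z$ is bounded from $L^p$ to $L^q$ if and only if $(p,q)$ is admissible for every strong splitting for $z$.
\end{theorem}

In the root systems listed, orthogonal roots never add up to a root, so every splitting is strong. Theorem \ref{main} is therefore contained in the next result, which makes no assumption on $\g$.

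\begin{theorem}\label{general}
Let $1\le p\le q\le\infty$.
\begin{enumerate}
\item If $R_z:L^p\to L^q$ is bounded, then $(p,q)$ is admissible for every strong splitting.
\item If $(p,q)$ is admissible for every splitting, then $R_z:L^p\to L^q$ is bounded.
\item If $\g$ is complex and $(p,q)$ is admissible for every strong splitting, then $R_z:L^p\to L^q$ is bounded.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{regular}
In any of the spaces $M$, the type set is the closed triangle \eqref{triangle} provided
\begin{equation}\label{balanced}
(N-d)\big(b(\Psi)+e(\Psi)\big)\ge d\,c(\Psi)
\end{equation}
for every splitting. This is the case whenever $z$ is regular.
\end{corollary}

\begin{proof}
Since $\tau\le\sigma$, \eqref{triangle} and \eqref{balanced} imply \eqref{adm}. If $z$ is regular, then $N-d=\dim\aaa$. As the Weyl group acts irreducibly on $\aaa$,
\[
\sum_{\alpha\in\Phi^+}m_\alpha\frac{\alpha(H)^2}{|\alpha|^2}=\frac{d}{\dim\aaa}|H|^2 .
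\]
Summing over an orthonormal basis of $(\Psi')^\perp$ gives $d\,c/\dim\aaa\le\dim(\Phi\setminus\Psi')=b+e$.
\end{proof}

For regular elements of compact groups and their Lie algebras, this recovers the estimates of \cite{RT}.

\begin{corollary}\label{SU}
Let $x$ be a non-central element of $SU(n)$ or $\mathfrak{su}(n)$, with eigenspaces of dimensions $n_1,\dots,n_r$. For $J\subseteq\{1,\dots,r\}$ put $s_J=\sum_{j\in J}n_j$ and $t_J=\sum_{j\in J}n_j^2$, and let $t=\sum_jn_j^2$. Convolution with the orbital measure of $x$ maps $L^p$ to $L^q$, for $p\le q$, if and only if $(t-1)\gamma\le(n^2-t)\tau$ and
\begin{equation}\label{SUineq}
t_J\,\gamma\le2s_J(n-s_J)\,\sigma+(s_J^2-t_J)\,\tau\quad\text{for all proper subsets }J .
\end{equation}
\end{corollary}

\begin{proof}
Here the roots are $e_i-e_j$ and have multiplicity two. Enlarging $\Psi''$, or adding to $\Psi'$ roots from its span, can only strengthen \eqref{adm}. So we may assume that $\Psi''$ consists of all roots among the coordinates of the eigenspaces in some set $J$. We may also assume that the other eigenspaces are divided into $g$ classes and that $\Psi'$ consists of the roots within these classes. Then $c=t_J+g-1$. The cases $g=0$ and $g=1$ give the stated inequalities.

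If $g\ge2$, choose an eigenspace $j_i$ in the $i$'th class for $i=2,\dots,g$, and put $x_i=1/n_{j_i}$ and $m=n-s_J$. Add each $j_i$ to $J$ independently with probability $x_i^2$, and average \eqref{SUineq}. The left side becomes $c\gamma$. The right side increases by at most $2\sigma$ for each pair of coordinates that lie outside $J$, in different eigenspaces, with at least one of them added. The expected number of such pairs is
\[
\sum_i(mx_i-1)-\sum_{i<l}x_ix_l\le(g-1)(m-g/2),
\]
because the left side increases with each $x_i\in(0,1]$. At least this many pairs of coordinates lie in different classes, so \eqref{adm} follows.
\end{proof}

\begin{remark}
For multiplicities $(n-1,1)$ the type set is the triangle $(n-1)\gamma\le2\tau$, and it lies inside the type set of every other non-central class. In particular, all these orbital measures on $SU(n)$ map $L^p$ to $L^2$ for $p=2(n+1)/(n+3)$, and this exponent cannot be lowered.

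For multiplicities $(n-2,1,1)$ with $n\ge5$, the set $J=\{1\}$ cuts off the top of the triangle along the line $\gamma=2/n$, leaving a trapezoid. For $(k,k,1,1)$ with $k\ge5$, the set $J=\{1,2\}$ contributes $k\gamma\le4\sigma+k\tau$, and the type set is a pentagon.
\end{remark}

\section{Proof of Sufficiency}

In this section we prove parts (2) and (3) of Theorem \ref{general}. Passing to the adjoint if necessary, we may assume
\begin{equation}\label{half}
1/q\ge1/p',\quad\text{so that }\tau=1/p'.
\end{equation}
The case $q=1$ is trivial, and \eqref{triangle} excludes $(p,q)=(1,\infty)$. Thus $1<q<\infty$.

An \emph{ellipsoid} is the unit ball of a Euclidean norm. If $S$ is a subspace, then $|A\cap S|$ denotes $\dim S$-dimensional volume. The \emph{complexity} of a semi-algebraic set is a bound for the number and the degrees of the polynomials describing it.

\subsection{Reduction to an inequality for ellipsoids}

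We use Guth's visibility theorem \cite{Gu} (see also \cite{CV}) in the following form. Suppose that a number $w(Q)\ge1$ is given for each of finitely many unit lattice cubes $Q\subseteq\R^N$. Then there is a random non-zero polynomial $P$, of degree at most $C_N(\sum_Qw(Q))^{1/N}$, such that for every $Q$ the set
\[
\Big\{\xi:|\xi|\le1,\ \mathbb E\int_{Q\cap\{P=0\}}|\langle\xi,\mathbf n\rangle|\,d\mathcal H^{N-1}\le1\Big\}
\]
has volume at most $C_N/w(Q)$. Here $\mathbf n$ is the unit normal. The next lemma is a version of the way this is used in \cite{Zh}, \cite{ZK} and \cite{Gr1}.

\begin{lemma}\label{field}
Divide a unit cube $Q_0\subseteq\R^N$ into congruent subcubes. Let $w\ge1$ be constant on each of them, with $\int w\le2$. There are ellipsoids $A(x)$ in the unit ball, constant on each subcube, such that $|A(x)|\le C_N/w(x)$ and
\[
\int_V|A(x)\cap T_xV|^{-1}\,d\mathcal H^d(x)\le C
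\]
for every $d$-dimensional semi-algebraic submanifold $V\subseteq Q_0$. The constant $C$ depends only on $N$ and the complexity of $V$.
\end{lemma}

\begin{proof}
Let $1/L$ be the side of the subcubes, and dilate by $L$. Guth's theorem gives a random polynomial of degree $O(L)$. Multiply it by linear factors vanishing on the coordinate hyperplanes through the centres of the cubes. The degree is still $O(L)$. Let $Z$ be the zero set, and let $\mu_Q$ be the expected image of $\mathcal H^{N-1}|_{Z\cap Q}$ under $\mathbf n$. The norm $\int|\langle\xi,\mathbf n\rangle|\,d\mu_Q$ is at least $|\xi|$, and its unit ball has volume at most $C_N/w(Q)$. Let $A(x)$, for $x\in Q$, be the John ellipsoid of this ball.

Let $T$ be a $d$-dimensional subspace with orthonormal basis $v_1,\dots,v_d$. We claim that
\begin{equation}\label{zonoid}
\int\big|\det\langle \mathbf n_i,v_j\rangle\big|\,d\mu_Q(\mathbf n_1)\cdots d\mu_Q(\mathbf n_d)\ge C^{-1}|A(x)\cap T|^{-1}.
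\end{equation}
Changing to a basis of $T$ that is orthonormal for $A(x)$ produces the factor on the right. The rows $\eta_i\in\R^d$ of the new matrix satisfy $\int|\langle\eta_i,\xi\rangle|\,d\mu_Q\ge C^{-1}|\xi|$. The absolute value of the determinant is the product of the distances from each $\eta_i$ to the span of the earlier rows. Integrating in the order $i=d,\dots,1$ proves the claim.

Take independent copies $Z_1,\dots,Z_d$ of $Z$ and consider the map
\[
LV\times Z_1\times\cdots\times Z_d\to\R^{Nd},\qquad(x,y_1,\dots,y_d)\mapsto(y_i-x)_{i=1}^d .
\]
Its Jacobian is $|\det\langle\mathbf n_i,v_j\rangle|$, where $v_j$ is an orthonormal basis of the tangent space at $x$. Off a subset of smaller dimension, $LV$ lies in the smooth locus of a $d$-dimensional complex variety of bounded degree. We discard that subset. By B\'ezout's theorem, each point then has $O(L^d)$ preimages at which the Jacobian is non-zero. If the $y_i$ lie in the same cube as $x$, the image lies in $[-1,1]^{Nd}$. The area formula and \eqref{zonoid} now give
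\[
\int_{LV}|A(x)\cap T_x(LV)|^{-1}\,d\mathcal H^d\le CL^d .
\]
It remains to undo the dilation.
\end{proof}

\begin{proposition}\label{testing}
Suppose that
\begin{equation}\label{test}
\int_K|A\cap\Ad(k)T_z|^{q-1}\,dk\le C|A|^{q/p-1}
\end{equation}
for all ellipsoids $A$ in the unit ball of $\p$. Then $R_z:L^p\to L^q$ is bounded.
\end{proposition}

\begin{proof}
Orthogonal projection to the tangent space at $o$, followed by a dilation, identifies a neighbourhood of $o$ with a unit cube $Q_0$ in a semi-algebraic and bi-Lipschitz way. In this chart the sets $S(y)\cap Q_0$ have bounded complexity.

Cover $M$ by translates of $Q_0$ with bounded overlap. Since $R_z$ enlarges supports by a bounded distance and $p\le q$, it suffices to consider $f\ge0$ supported in $Q_0$. By approximation we may take $f$ to be a step function with $\int f^p=1$. Apply Lemma \ref{field} to $w=1+f^p$, and regard $A(x)$ as a subset of $T_xM$. After shrinking by a fixed factor, it lies in the unit ball.

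Let $\omega$ be the image of Haar measure under $g\mapsto(x,y)=(gzo,go)$, restricted to $x\in Q_0$. Put $a(x,y)=|A(x)\cap T_xS(y)|$. For $h\ge0$, H\"older's inequality gives
\[
\int hR_zf=\int f(x)h(y)\,d\omega\le
\Big(\int h(y)^{q'}a^{-1}\,d\omega\Big)^{1/q'}\Big(\int f(x)^qa^{q-1}\,d\omega\Big)^{1/q}.
\]
In the first factor, integrate first over $x\in S(y)$. By Lemma \ref{field}, this factor is at most $C\|h\|_{q'}$. In the second, integrate first in $y$. By \eqref{tangent} and \eqref{test}, the integral is at most
\[
C\int f(x)^q|A(x)|^{q/p-1}\,dx\le C\int f^p=C.\qedhere
\]
\end{proof}

\subsection{Reduction to a pointwise inequality}

Let $\mathcal F$ be a finite set of invariant subspaces of $\p$, and let $A$ be an ellipsoid in $\p$. For $Y\in\kk$ and $S\in\mathcal F$, let $\|Y\|_{A,S}$ be the Hilbert--Schmidt norm of the map $S\to\p/S$ induced by $\ad Y$. Here $S$ and $\p/S$ carry the norms induced by $A$. Define an ellipsoid in $\kk$ by
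\[
B(A,\mathcal F)=\Big\{Y:|Y|^2+\sum_{S\in\mathcal F}\|Y\|_{A,S}^2\le1\Big\}.
\]

\begin{lemma}\label{gauss}
Suppose there are $\mathcal F$ and $C$ such that
\begin{equation}\label{pointwise}
|B(A,\mathcal F)|\,|A\cap T_z|^{q-1}\le C|A|^{q/p-1}
\end{equation}
for all ellipsoids $A$ in the unit ball of $\p$. Then \eqref{test} holds.
\end{lemma}

\begin{proof}
Let $l$ be a linear map taking $A$ onto the unit ball, and put $A_k=\Ad(k)^{-1}A$. Consider the embedding
\[
k\mapsto\big(k,\ (l\Ad(k)S)_{S\in\mathcal F}\big)
\]
of the group $\Ad(K)\subseteq SO(\p)$ into its product with some Grassmannians of $\p$. In the left trivialization, the unit ball of the pulled back metric at $k$ is $B(A_k,\mathcal F)$.

The image is a semi-algebraic subset of a fixed compact manifold, and its complexity is bounded independently of $l$. By the Cauchy--Crofton formula its volume is bounded (see \cite{YC}). Thus $\int_K|B(A_k,\mathcal F)|^{-1}dk\le C_{\mathcal F}$. Now apply \eqref{pointwise} to $A_k$ and integrate.
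\end{proof}

\subsection{Reduction to invariant filtrations}

By a \emph{filtration} of a vector space $V$ we mean an increasing, right continuous family of subspaces $V^w$, $w\in\R$, with $V^w=0$ for $w<0$ and $V^w=V$ for large $w$. The \emph{weight} of a subspace $S$ is
\[
\wt S=\int_0^\infty\dim\big(S/(S\cap V^w)\big)\,dw .
\]
This is the sum of the levels of the vectors in a basis of $S$ adapted to the filtration. The following result is the main step of the proof.

\begin{proposition}\label{filtration}
If \eqref{pointwise} fails for every $\mathcal F$ and $C$, then there are filtrations of $\kk$ and $\p$ by invariant subspaces such that
\begin{equation}\label{compatible}
\kk_z\subseteq\kk^0,\qquad[\kk^u,\p^w]\subseteq\p^{u+w}\quad\text{for all }u,w,
\end{equation}
and
\begin{equation}\label{violation}
\wt\kk+(q-1)\wt T_z<(q/p-1)\wt\p .
\end{equation}
\end{proposition}

We first introduce some terminology. Let $I$ be the directed set of pairs $i=(\mathcal F,n)$, where $\mathcal F$ is as above and $n\in\mathbb N$. Fix an ultrafilter on $I$ containing all tails, and say \emph{almost all} $i$ to mean all $i$ in some member of it. Let $\mathbb O$ be the space of real functions on $I$ modulo those that are bounded on some member. Declare $[f]\ge0$ if $f$ is bounded below on some member. Then $\mathbb O$ is a totally ordered real vector space.

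Suppose a finite dimensional real vector space $V$ carries a family of ellipsoids $(E_i)_{i\in I}$. For a subspace $S$, which does not depend on $i$, put
\[
\deg S=[-\log|E_i\cap S|]\in\mathbb O .
\]
Subspaces, quotients and duals of $V$ inherit families of ellipsoids. We have $\deg(S'/S)=\deg S'-\deg S$ and $\deg V^*=-\deg V$. The natural isomorphism $S/(S\cap S')\to(S+S')/S'$ does not increase norms, so
\begin{equation}\label{submodular}
\deg S-\deg(S\cap S')\ge\deg(S+S')-\deg S' .
\end{equation}

The function $\deg$ takes only finitely many values. Indeed, $\deg S=[\log\|\xi\|_{E_i}]$, where $\xi$ spans the top exterior power of $S$. The sets $\{\xi:[\log\|\xi\|_{E_i}]\le\lambda\}$, with $0$ adjoined, form a chain of linear subspaces of the exterior algebra, and such a chain is finite.

\begin{lemma}\label{HN}
Let a group act linearly on $V$. There are invariant subspaces $0=V_0\subset V_1\subset\dots\subset V_l=V$ and elements $w_1<\dots<w_l$ of $\mathbb O$ such that every invariant subspace $S$ satisfies
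\begin{equation}\label{HNineq}
\deg S\ge\sum_jw_j\dim\big((S\cap V_j)/(S\cap V_{j-1})\big),
\end{equation}
with equality when $S$ is one of the $V_j$.

In particular, each invariant quotient of $V_j$ has degree at most $w_j$ times its dimension. Each invariant subspace of $V/V_j$ has degree at least $w_{j+1}$ times its dimension.
\end{lemma}

\begin{proof}
Given $V_{j-1}$, choose an invariant $V_j\supsetneq V_{j-1}$ for which
\[
w_j=\deg(V_j/V_{j-1})/\dim(V_j/V_{j-1})
\]
is least, and subject to this, of greatest dimension. The second requirement forces $w_j<w_{j+1}$. By \eqref{submodular} and the minimality of $w_j$,
\begin{align*}
\deg(S\cap V_j)-\deg(S\cap V_{j-1})&\ge\deg\big(((S\cap V_j)+V_{j-1})/V_{j-1}\big)\\
&\ge w_j\dim\big((S\cap V_j)/(S\cap V_{j-1})\big).
\end{align*}
Summing gives \eqref{HNineq}. The last two statements follow by taking $S\subseteq V_j$ and $S\supseteq V_j$ respectively, and comparing with the equality for $V_j$.
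\end{proof}

The next lemma is an analogue of the theorem that a tensor product of semistable filtered spaces is semistable. We follow Totaro's proof \cite{To} of that theorem.

\begin{lemma}\label{trilinear}
Let a group act linearly on spaces $W_1,W_2,W_3$, each carrying a family of ellipsoids. Let $\phi$ be a non-zero invariant trilinear form which, for almost all $i$, is bounded by $1$ on the product of the three ellipsoids. Suppose each invariant quotient of $W_j$ has degree at most $\mu_j$ times its dimension. Then $\mu_1+\mu_2+\mu_3\ge0$.
\end{lemma}

\begin{proof}
Consider gradings $W_j=\bigoplus_{t\in\mathbb Q}W_j(t)$ such that $\phi$ vanishes on $W_1(t_1)\times W_2(t_2)\times W_3(t_3)$ whenever $t_1+t_2+t_3<1$. Let $\phi_0$ denote the part of $\phi$ with $t_1+t_2+t_3=1$. We use two results of geometric invariant theory, for the group $\prod GL(W_j)$ acting on trilinear forms.
\begin{itemize}
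\item (Kempf \cite{Ke}.) The minimum of $\sum_{j,t}t^2\dim W_j(t)$ over all complex gradings of this kind is attained by a real one. The subspaces $W_j(\le t)=\bigoplus_{s\le t}W_j(s)$ are the same for all minimizers.
\item (Ramanan and Ramanathan \cite[Prop.~1.12]{RR}.) For a minimizer, there are $\kappa>0$ and a homogeneous polynomial $P$ on the space of forms of total level $1$, such that $P(\phi_0)\ne0$ and
\[
P(\psi\circ l)=\prod_{j,t}(\det l_{j,t})^{\kappa t}\,P(\psi)\quad\text{for }l=(l_{j,t})\in\prod_{j,t}GL(W_j(t)).
\]
\end{itemize}
Fix a minimizer. By uniqueness the subspaces $W_j(\le t)$ are invariant. Only levels $t\ge0$ occur, since raising a negative level to $0$ preserves the vanishing condition and lowers the sum. Taking $l$ to be a scalar on one $W_j$ and the identity on the others, we see that $\sum_tt\dim W_j(t)$ is a positive number $\rho$ independent of $j$.

Identify $W_j(t)$ with $W_j(\le t)/W_j(<t)$, with its induced ellipsoids. By the vanishing condition, each component of $\phi_0$ is obtained by evaluating $\phi$ on arbitrary lifts. It is therefore bounded by $1$ on these ellipsoids. Let $l_{j,t}$ map a fixed unit ball onto the induced ellipsoid. Then $\phi_0\circ l$ is bounded for almost all $i$, and hence so is $\prod|\det l_{j,t}|^{t}$. This says that
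\[
0\le\sum_{j,t}t\deg W_j(t)=\sum_j\int_0^\infty\deg\big(W_j/W_j(\le t)\big)\,dt\le\rho\,(\mu_1+\mu_2+\mu_3),
\]
where the integrals are finite sums.
\end{proof}

\begin{proof}[Proof of Proposition \ref{filtration}]
For $i=(\mathcal F,n)$, choose an ellipsoid $A_i$ for which \eqref{pointwise} fails with $C=n$. Give $\p$ the family $A_i$, and give $\kk$ the family $B_i=B(A_i,\mathcal F)$. Since $n$ is unbounded on every member of the ultrafilter,
\begin{equation}\label{degviolation}
\deg\kk+(q-1)\deg T_z<(q/p-1)\deg\p .
\end{equation}

Apply Lemma \ref{HN} with the group $\Gamma_z$. We obtain subspaces $P_j\subseteq\p$ with levels $w_j$, and subspaces $K_h\subseteq\kk$ with levels $u_h$. All levels are non-negative, because the ellipsoids lie in the unit balls. On $\kk_z$ the ellipsoid $B_i$ is the unit ball, so $\deg\kk_z=0$. By \eqref{HNineq}, either $\kk_z=0$, or $u_1=0$ and $\kk_z\subseteq K_1$.

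Fix $h$ and $j$, and let $l\ge j$ be the largest index with $w_l\le u_h+w_j$. We claim that $[K_h,P_j]\subseteq P_l$. If not, the bracket defines a non-zero invariant trilinear form on
\[
K_h\times P_j\times(\p/P_l)^* .
\]
For almost all $i$ we have $P_j\in\mathcal F$. Then the bracket maps $B_i\times(A_i\cap P_j)$ into $A_i+P_j\subseteq A_i+P_l$, so the form is bounded by $1$. By Lemma \ref{HN}, we may apply Lemma \ref{trilinear} with $\mu_1=u_h$, $\mu_2=w_j$ and $\mu_3=-w_{l+1}$. This gives $w_{l+1}\le u_h+w_j$, a contradiction.

Thus \eqref{compatible} holds with levels in $\mathbb O$. So does \eqref{violation}, by \eqref{degviolation} and \eqref{HNineq}. With the subspaces fixed, these statements and the ordering of the levels amount to finitely many real linear equations and inequalities in the $u_h$ and $w_j$. By Fourier--Motzkin elimination, such a system has a real solution if it has one in $\mathbb O$.
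\end{proof}

\subsection{Completion of the proof of sufficiency for all symmetric spaces}

By Proposition \ref{testing} and Lemma \ref{gauss}, it remains to show that no filtrations as in Proposition \ref{filtration} exist. Suppose they do, and put
\[
U=\wt\kk,\qquad V=\wt T_z,\qquad D=\int_0^\infty\dim\big(\p/(T_z+\p^w)\big)\,dw .
\]
Then $\wt\p=V+D$. Dividing \eqref{violation} by $q$, it becomes
\begin{equation}\label{violation2}
U/q+V/p'<\gamma D .
\end{equation}

\begin{lemma}\label{layers}
Let $\Psi_w$, $w\ge0$, be a piecewise constant family of splittings, equal to $(\Phi,\emptyset)$ for large $w$, such that
\begin{gather}
D\le\int_0^\infty c(\Psi_w)\,dw,\label{L1}\\
U+V\ge\int_0^\infty\big(b(\Psi_w)+e(\Psi_w)\big)\,dw,\qquad
V-U\le\int_0^\infty e(\Psi_w)\,dw .\label{L2}
\end{gather}
Then $(p,q)$ fails to be admissible for some $\Psi_w$.
\end{lemma}

\begin{proof}
By \eqref{half} we have $\sigma+(\sigma-\tau)=1/q$ and $\sigma-\tau\ge0$. Hence
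\[
U/q+V/p'=\sigma(U+V)-(\sigma-\tau)(V-U)\ge\int_0^\infty\big(b(\Psi_w)\sigma+e(\Psi_w)\tau\big)\,dw .
\]
If \eqref{adm} held for all $w$, the right side would be at least $\gamma D$, contradicting \eqref{violation2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2)]
Put $\aaa^w=\aaa\cap\p^w$. By Lemma \ref{fixed} in the appendix, averaging over $\Gamma_0$ is the orthogonal projection of $\p$ onto $\aaa$. Therefore $\aaa^w$ is also the projection of $\p^w$. Define
\[
\Psi'_w=\Phi\cap\aaa^w,\qquad\Psi''_w=\Phi\cap(\aaa^w)^\perp .
\]
Suppose $\alpha\in\Phi_z\setminus\Psi''_w$. As $\kk_\alpha\subseteq\kk^0$, (R1) gives $\p_\alpha\subseteq\p^w$, and then (R3) gives $\alpha\in\aaa^w$. Thus $\Psi_w$ is a splitting. Moreover, $T_z+\p^w$ contains $\spn\Psi'_w$ and every $\p_\alpha$ with $\alpha\notin\Psi''_w\cap\Phi_z$. This proves \eqref{L1}.

For \eqref{L2}, choose bases $(Y_h)$ of $\kk\ominus\kk_z$ and $(X_l)$ of $T_z$ adapted to the filtrations, with levels $u_h$ and $v_l$. Then $U=\sum u_h$ and $V=\sum v_l$. By (R1), for $H\in\aaa$ the determinant of the map $Y\mapsto[Y,H]$ from $\kk\ominus\kk_z$ to $T_z$ is a fixed non-zero multiple of
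\[
\Delta(H)=\prod_{\alpha\in\Phi^+\setminus\Phi_z}\alpha(H)^{m_\alpha}.
\]
Let $w_1<w_2<\cdots$ be the jumps of $\p^w$, and take $w_0<0$. Call a vector in a subspace of $\aaa$ generic if the only roots vanishing on it are those vanishing on the whole subspace.

First choose generic $H_j\in\aaa\ominus\aaa^{w_{j-1}}$, and let $H=\sum_j\varepsilon^{-w_j}H_j$. Each $H_j$ is orthogonal to $\p^{w_{j-1}}$, and $[Y_h,X_l]\in\p^{u_h+v_l}$. So as $\varepsilon\to0$,
\[
\langle[Y_h,H],X_l\rangle=-\langle H,[Y_h,X_l]\rangle=O(\varepsilon^{-u_h-v_l}),
\]
and therefore $\Delta(H)=O(\varepsilon^{-U-V})$. On the other hand, $|\alpha(H)|$ is comparable to $\varepsilon^{-w}$, where $w$ is least with $\alpha\in\Psi'_w$. Comparing exponents,
\[
U+V\ge\int_0^\infty\dim\big(\Phi\setminus(\Psi'_w\cup\Phi_z)\big)\,dw=\int_0^\infty\big(b(\Psi_w)+e(\Psi_w)\big)\,dw .
\]

Next choose generic $H_j\in\aaa^{w_j}$, and let $H=\sum_j\varepsilon^{w_j}H_j$. The coefficient of $X_l$ in $[Y_h,H_j]$ vanishes unless $v_l\le u_h+w_j$. So its coefficient in $[Y_h,H]$ is $O(\varepsilon^{v_l-u_h})$, and $\Delta(H)=O(\varepsilon^{V-U})$. This time $|\alpha(H)|$ is comparable to $\varepsilon^{w}$, where $w\ge0$ is least with $\alpha\notin\Psi''_w$. This gives $V-U\le\int_0^\infty e(\Psi_w)\,dw$.

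Lemma \ref{layers} now contradicts the hypothesis.
\end{proof}

\subsection{Completion of the proof of sufficiency when $\g$ is complex}

Here we can arrange for the splittings in Lemma \ref{layers} to be strong.

\begin{proof}[Proof of Theorem \ref{general}(3)]
The group $\Gamma_0$ contains a maximal torus of $\Ad(K)$. This torus acts trivially on $\aaa$ and $\m$. The planes $\p_\alpha$, $\alpha\in\Phi^+$, are non-trivial, irreducible and pairwise inequivalent under it, and the same is true of the planes $\kk_\alpha$. Hence there are numbers $u_\alpha=u_{-\alpha}\ge0$ and $v_\alpha=v_{-\alpha}\ge0$ such that, for $u,w\ge0$,
\[
\kk^u=\m\oplus\bigoplus_{u_\alpha\le u}\kk_\alpha,\qquad
\p^w=\aaa^w\oplus\bigoplus_{v_\alpha\le w}\p_\alpha ,
\]
where $\aaa^w=\aaa\cap\p^w$. We have $u_\alpha=0$ for $\alpha\in\Phi_z$. Put
\[
\Psi'_w=\{\beta:v_\beta+u_\beta\le w\},\qquad\Psi''_w=\{\alpha:v_\alpha-u_\alpha>w\}.
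\]
These two sets cover $\Phi_z$. By (R3) and \eqref{compatible}, $\Psi'_w\subseteq\aaa^w$.

Let $\beta\in\Psi'_w$ and $\alpha\in\Phi$. If $\alpha$ is not orthogonal to $\beta$, then $\p_\alpha=[\kk_\alpha,\beta]$, so $v_\alpha\le u_\alpha+w$. If $\alpha+\beta$ is a root, then $[\kk_\alpha,\p_\beta]$ has a non-zero component in $\p_{\alpha+\beta}$, and $[\kk_\beta,\p_{\alpha+\beta}]$ has a non-zero component in $\p_\alpha$. Hence
\[
v_\alpha\le u_\beta+v_{\alpha+\beta}\le u_\beta+u_\alpha+v_\beta\le u_\alpha+w .
\]
In both cases $\alpha\notin\Psi''_w$. Thus $\Psi_w$ is a strong splitting.

As before, $T_z+\p^w$ contains $\spn\Psi'_w$ and every $\p_\alpha$ with $\alpha\notin\Psi''_w\cap\Phi_z$, which gives \eqref{L1}. Finally,
\[
V\pm U=\sum_{\alpha\in\Phi^+\setminus\Phi_z}m_\alpha(v_\alpha\pm u_\alpha),
\]
and \eqref{L2} follows from the definition of $\Psi_w$. Lemma \ref{layers} again gives a contradiction.
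\end{proof}

\section{Proof of Necessity}

We now prove Theorem \ref{general}(1). In this section, brackets are those of the Lie algebra of $G$ unless stated otherwise.

\subsection{The filtration attached to a strong splitting}

Let $\Psi$ be a strong splitting. We may assume that $\Psi'$ and $\Psi''$ are closed, meaning that each contains every root which is a sum of two of its elements. To see this, suppose $\alpha,\beta\in\Psi'$, $\alpha+\beta\in\Phi$ and $\eta\in\Psi''$. If $\rho=\alpha+\beta+\eta$ were a root, then $\langle\rho,\alpha+\beta\rangle>0$, so that $\langle\rho,\alpha\rangle>0$, say. Then $\rho-\alpha=\beta+\eta$ would be a root or zero, which is false. Hence $\pm(\alpha+\beta)$ can be added to $\Psi'$, and the same argument applies to $\Psi''$. These additions do not change $c$ and do not increase the right side of \eqref{adm}.

Define
\[
\p'=\spn\Psi'\oplus\bigoplus_{\alpha\in\Psi'\cap\Phi^+}\p_\alpha,\qquad
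\p''=(\Psi')^\perp\oplus\bigoplus_{\alpha\in\Psi''\cap\Phi^+}\p_\alpha ,
\]
and let $\kk'$ be the sum of $\m$ and the $\kk_\alpha$ with $\alpha\in\Psi'\cup\Psi''$. By (R1)--(R3), $\kk'$ is a subalgebra that preserves both $\p'$ and $\p''$, and $[\p',\p']\subseteq\kk'$. Since the splitting is strong, $\p'$ and $\p''$ commute in $\g$, and therefore $[\kk,\p']\perp\p''$. It follows that the subspaces
\[
\mathcal L^0=\kk'\oplus\p',\qquad\mathcal L^1=\kk\oplus(\p\ominus\p''),\qquad\mathcal L^j=\kk\oplus\p\quad(j\ge2)
\]
satisfy $[\mathcal L^i,\mathcal L^j]\subseteq\mathcal L^{i+j}$.

We have $\dim\p''=c+e$. The space $\kk_\alpha\oplus\p_\alpha$ has level $0$ if $\alpha\in\Psi'$, and level $1$ if $\alpha\notin\Psi'\cup\Psi''$. If $\alpha\in\Psi''$, then $\kk_\alpha$ has level $0$ and $\p_\alpha$ has level $2$. The description of $\Ad(z)$ in section two thus gives the weights
\begin{equation}\label{weights}
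\wt(\kk\oplus\p)=2(b+c+e),\qquad\wt\kk=b,\qquad\wt(\Ad(z)\kk)=b+2e .
\end{equation}

\subsection{Admissibility is necessary}

For $0<\delta\le1$ and small $\varepsilon>0$, put
\[
\Omega_\varepsilon=\exp\big\{X_0+\delta X_1+\delta^2X_2:X_j\in\mathcal L^j\ominus\mathcal L^{j-1},\ |X_j|\le\varepsilon\big\},
\]
where $\mathcal L^{-1}=0$. In the variables $X_j$, the structure constants are bounded uniformly in $\delta$. By the Campbell--Hausdorff formula, $\Omega_\varepsilon\Omega_\varepsilon\subseteq\Omega_{3\varepsilon}$ for all sufficiently small $\varepsilon$, independently of $\delta$. We fix such an $\varepsilon$, small enough that this also holds for $3\varepsilon$.

Let $L$ be $G$, $K$ or $zKz^{-1}$, with Lie algebra $\mathfrak l$. The Haar measure in $L$ of $\Omega_\varepsilon\cap L$ is comparable to $\delta^{\wt\mathfrak l}$, and the same is true for $3\varepsilon$ and $9\varepsilon$. For the two compact subgroups, Fubini's theorem gives
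\[
|\Omega_\varepsilon|\le|\Omega_\varepsilon L/L|\,|\Omega_{3\varepsilon}\cap L|,\qquad
|\Omega_{3\varepsilon}L/L|\,|\Omega_{3\varepsilon}\cap L|\le|\Omega_{9\varepsilon}| .
\]
By \eqref{weights}, the sets $E=\Omega_\varepsilon o$ and $F=\Omega_{3\varepsilon}zo$ therefore satisfy
\[
|E|\ge C^{-1}\delta^{b+2c+2e},\qquad|F|\le C\delta^{b+2c}.
\]

If $g\in\Omega_\varepsilon$ and $k\in\Omega_\varepsilon\cap K$, then $gkzo\in F$. Hence $R_z1_F\ge C^{-1}\delta^b$ on $E$. If $R_z:L^p\to L^q$ is bounded, we obtain
\[
\delta^{\,b+(b+2c+2e)/q}\le C\delta^{\,(b+2c)/p}.
\]
Letting $\delta\to0$ gives $c\gamma\le b\sigma+e/q$. The same argument applied to the adjoint $R_{z^{-1}}:L^{q'}\to L^{p'}$ gives $c\gamma\le b\sigma+e/p'$. Together these are \eqref{adm}. This completes the proof of Theorems \ref{general} and \ref{main}. \qed

\section{Appendix}

The following fact was used in section four.

\begin{lemma}\label{fixed}
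The only vectors in $\p$ fixed by $\Gamma_0$ are those in $\aaa$.
\end{lemma}

\begin{proof}
The group $\Gamma_0$ preserves each restricted root space $\g_\alpha$, and $\p_\alpha\cong\g_\alpha$ as $\Gamma_0$-modules. So we must show that $\g_\alpha$ has no non-zero fixed vector.

Every homomorphism $\chi$ from the root lattice to $\{\pm1\}$ gives an element of $\Gamma_0$ acting on each $\g_\beta$ by $\chi(\beta)$. If $\alpha/2$ is not a root, then $\alpha$ belongs to a basis of the root lattice, and we can take $\chi(\alpha)=-1$.

If $m_\alpha>1$, the centralizer of $\aaa$ in $K$ is transitive on the unit sphere of $\g_\alpha$, by a theorem of Kostant \cite{Ko}.

There remains the case where $\alpha/2$ is a root and $m_\alpha=1$. By the tables in \cite[Ch.~X]{He}, $\g$ is then of Hermitian type ($AIII$, $DIII$ or $EIII$), and $\p_\alpha\subseteq J\aaa$, where $J$ is the complex structure on $\p$. Take a Chevalley basis $(X_\eta)$ for a compact Cartan subalgebra. We may assume that $\aaa$ is spanned by vectors $X_\eta+X_{-\eta}$, for strongly orthogonal non-compact roots $\eta$. Complex conjugation with respect to this basis restricts to an element of $\Gamma_0$ that anticommutes with $J$. It acts on $J\aaa$ by $-1$.
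\end{proof}

The chart lists the spaces covered by Theorem \ref{main}, by the Cartan class of the non-compact form. In each row the theorem applies to the compact, non-compact and flat versions.
\[
\begin{array}{lll}
\text{Cartan class}&\g&\text{Restricted root system}\\ \hline
\text{Type }IV&\text{complex simple}&\text{any reduced type}\\
AI,\ AII&\mathfrak{sl}(n,\R),\ \mathfrak{sl}(n,\mathbb H)&A_{n-1}\\
DI&\mathfrak{so}(n,n)&D_n\\
EI,\ EV,\ EVIII&\text{split }\mathfrak e_6,\mathfrak e_7,\mathfrak e_8&E_6,\ E_7,\ E_8\\
EIV&\mathfrak e_{6(-26)}&A_2\\
G&\text{split }\mathfrak g_2&G_2\\
\text{rank one}&\text{any}&A_1,\ BC_1
\end{array}
\]
The other spaces have restricted root systems $B_n$, $C_n$, $BC_n$ ($n\ge2$) or $F_4$, with $\g$ not complex. For them, Theorem \ref{general} determines the type set whenever the strong splittings impose the same conditions as all the splittings. By Corollary \ref{regular}, this includes every regular element.

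\end{document}
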